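\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Om}{\Omega}

\begin{document}

\title[Eigenvalues of the Hessian and iterated envelopes]
{Continuous solutions for eigenvalues of the Hessian and iterated convex envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for $\lambda_j(D^2u)=0$ in a bounded domain
of $\R^N$. The main theorem of a paper of Blanc and Rossi states that there is a
continuous solution for all continuous data exactly when the domain satisfies a
geometric condition (G). We show that this statement is false for every $1<j<N$,
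even for $C^\infty$ domains. We then give a short proof of a corrected necessary
and sufficient condition, obtained by iterating (G). It follows that (G) is always
necessary, and that it is sufficient if $j\in\{1,N\}$ or if the domain is convex.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^N$ be a bounded domain and let $1\le j\le N$. This paper
concerns the problem
\begin{equation}\label{P}\tag{$\lambda_j,g$}
\begin{cases}
\lambda_j(D^2u)=0 & \text{in }\Om,\\
u=g & \text{on }\partial\Om,
\end{cases}
\end{equation}
where $\lambda_1\le\dots\le\lambda_N$ are the eigenvalues of a symmetric matrix.
We call $\Om$ \emph{regular} for $\lambda_j$ if \eqref{P} has a viscosity solution
in $C(\ol\Om)$ for each $g\in C(\partial\Om)$. Throughout,
\[
k=\min\{j,\,N-j+1\}.
\]

Harvey and Lawson \cite{HL} proved that solutions are unique, and that a smooth
domain is regular if its $k$-th smallest principal curvature is everywhere positive.
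Blanc and Rossi \cite{BR} introduced a condition that needs no smoothness. The domain
satisfies $(G_i)$ if, for all $y\in\partial\Om$ and $r>0$, there is $\delta>0$ such that
\begin{equation}\tag{$G_i$}
(x+S)\cap B_r(y)\cap\partial\Om\neq\emptyset
\end{equation}
whenever $x\in\Om\cap B_\delta(y)$ and $S$ is a subspace of dimension $i$.
Condition (G) consists of $(G_j)$ and $(G_{N-j+1})$. Their main result,
\cite[Theorem 1]{BR}, asserts that $\Om$ is regular if and only if (G) holds.
(We refer to the arXiv version of \cite{BR}.)

That assertion cannot be proved at full strength, because it is false.

\begin{theorem}\label{thm.counter}
Let $1<j<N$. There is a bounded domain in $\R^N$ with $C^\infty$ boundary that
satisfies {\rm(G)} and is not regular for $\lambda_j$. There is no continuous
solution for $g=-|x|^2$ if $j=k$, and none for $g=|x|^2$ if $j=N-k+1$.
\end{theorem}

The gap is in the sufficiency proof in \cite[Section 4]{BR}. Let $c_S$ be the
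concave envelope of $g$ on the slice $\Om\cap(x+S)$, with $\dim S=j$. It is shown
there that $c_S(x)>g(y)-\eps$ for all $S$ when $x$ is close to $y\in\partial\Om$, and
the same bound is then claimed for the Perron solution $u$. But the available
inequality is $u(x)\le c_S(x)$, which does not transfer a lower bound to $u$.

To repair the statement we use chains of slices in place of a single slice. By a
\emph{disc} we mean a closed ball of positive radius in a $k$-dimensional affine
subspace, and $\partial D$ is its relative boundary. Put $\tau_0=0$ and, for $x\in\Om$,
\begin{equation}\label{tau}
\tau_{n+1}(x)=\sup_{(D,\ell)}\big\{r^2+\ell(x)\big\},
\qquad \tau(x)=\sup_n\tau_n(x).
\end{equation}
The first supremum is over the \emph{admissible pairs}: $D\subset\Om$ is a disc with
center $x$ and radius $r$, and $\ell$ is an affine function with $\ell<\tau_n$ on
$\partial D$. Thus each step adds $r^2$ to the convex envelope of
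$\tau_n|_{\partial D}$. In particular, $\tau_1(x)$ is the supremum of the squared radii
of the discs in $\Om$ centered at $x$. We will see that (G) says exactly that
$\tau_1(x)\to0$ as $x\to\partial\Om$. The correct condition asks the same of $\tau$.

\begin{theorem}\label{thm.main}
A bounded domain $\Om$ is regular for $\lambda_j$ if and only if
\begin{equation}\label{Ginf}\tag{$G^\infty$}
\tau(x)\to0\qquad\text{as }x\to\partial\Om.
\end{equation}
\end{theorem}

From this we recover the following parts of the original statement.

\begin{theorem}\label{thm.G}
Every regular domain satisfies {\rm(G)}. Conversely, {\rm(G)} implies that $\Om$ is
regular if $\Om$ is convex, or if $j\in\{1,N\}$.
\end{theorem}

So \cite[Theorem 1]{BR} is true precisely for $j=1$ and $j=N$. Our proofs use no
result from \cite{BR}. The existence part of Theorem~\ref{thm.main} uses three
standard facts on viscosity solutions, stated in Section~\ref{sec.prelim}. The proof
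of Theorem~\ref{thm.counter} needs none of them.

Several of the ideas come from earlier work. Describing subsolutions by envelopes on
slices is the point of view of \cite{BR}; see also the real $q$-convex functions of
\cite{Pa}. Reducing regularity to one barrier for the function $|x|^2$ imitates
Sibony's theory of B-regular domains \cite{Si} (see also \cite{Bl}), where the absence
of analytic discs in the boundary is likewise not sufficient. For convex domains,
Birindelli, Galise and Ishii \cite{BGI} identified $(G_k)$ with a bound on the
dimension of the flat parts of the boundary, and built barriers for truncated
Laplacians under that bound. Their barriers would also give the convex case of
Theorem~\ref{thm.G}. Finally, propagating an estimate along the tangents to a concave
arc, as our example does, is familiar from the theory of locally concave functions
\cite{SZ}. To our knowledge, Theorem~\ref{thm.counter} and condition \eqref{Ginf}
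are new.

Section~\ref{sec.prelim} contains the definitions and two lemmas. In
Section~\ref{sec.env} we relate $\tau$ to the equation. Theorems~\ref{thm.main} and
\ref{thm.G} are proved in Section~\ref{sec.exist}. Theorem~\ref{thm.counter} is proved
in Section~\ref{sec.example}, which can be read directly after Section~\ref{sec.prelim}.

\section{Preliminaries}\label{sec.prelim}

\begin{definition}
An upper semicontinuous function $v:\Om\to\R$ is a \emph{subsolution} for $\lambda_j$
if $\lambda_j(D^2\psi(x))\ge0$ whenever $\psi\in C^2$ and $v-\psi$ has a local maximum
at $x\in\Om$. A function $v$ is a \emph{supersolution} for $\lambda_j$ if $-v$ is a
subsolution for $\lambda_{N-j+1}$. A \emph{solution} is a function that is both.
\end{definition}

Since $\lambda_j(-X)=-\lambda_{N-j+1}(X)$, this is the usual viscosity definition.
Testing only at strict maxima gives the same notion, as one sees by adding
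$|\cdot-x|^4$ to $\psi$. The map $u\mapsto-u$ exchanges the problems $(\lambda_j,g)$
and $(\lambda_{N-j+1},-g)$, and it affects neither $k$ nor (G). \emph{From now on we
therefore assume that $j=k$}, and all subsolutions are subsolutions for $\lambda_k$
unless we say otherwise.

By the definition, subsolutions remain subsolutions when we multiply them by a positive
constant or add a $C^2$ function with nonnegative Hessian. Also, if $u\in C(\ol\Om)$
solves $(\lambda_k,-|x|^2)$, then
\begin{equation}\label{below}
u\le-|x|^2\qquad\text{in }\ol\Om .
\end{equation}
Indeed, $\lambda_k(-2I)<0$, so $u+|x|^2$ has no interior maximum.

The following facts hold in every bounded domain.
\begin{itemize}
\item \emph{Comparison} \cite[Theorem 6.5]{HL}. If $v$ is a subsolution and $w$ a
supersolution, $v$ and $-w$ are upper semicontinuous on $\ol\Om$, and $v\le w$ on
$\partial\Om$, then $v\le w$ in $\Om$.
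\item \emph{Perron's method} \cite[Theorem 4.1, applied to $u-g$]{CIL}. Let
$g\in C^2(\R^N)$. If there are a bounded subsolution and a bounded supersolution that
both tend to $g(y)$ at each $y\in\partial\Om$, then \eqref{P} has a solution in
$C(\ol\Om)$.
\item \emph{Stability} \cite[Section 6]{CIL}. A uniform limit of solutions is a solution.
\end{itemize}

\begin{lemma}\label{lem.G}
Condition {\rm(G)} fails if and only if there are discs in $\Om$ of one fixed radius
whose centers converge to a point of $\partial\Om$. Equivalently, {\rm(G)} holds if and
only if $\tau_1(x)\to0$ as $x\to\partial\Om$.
\end{lemma}

\begin{proof}
Clearly $(G_k)$ implies $(G_i)$ for $i\ge k$, so (G) is $(G_k)$. If it fails for $y$ and
$r$, there are $x_n\in\Om$ tending to $y$ and $k$-dimensional subspaces $S_n$ such that
$(x_n+S_n)\cap B_r(y)$ misses $\partial\Om$. For large $n$ this convex set contains
$x_n$, so it lies in $\Om$, and it contains a disc of radius $r/2$ centered at $x_n$.

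Conversely, let $D_n\subset\Om$ be discs of radius $2r$ whose centers tend to
$y\in\partial\Om$. For large $n$ the plane of $D_n$ meets $B_r(y)$ only in points of
$D_n$. Hence $(G_k)$ fails.
\end{proof}

The next lemma is known. We include its proof, a penalization like the one in
\cite[Proposition 2.6]{HL}.

\begin{lemma}\label{lem.max}
Let $v$ be a subsolution, let $D\subset\Om$ be a compact convex set of dimension $k$,
and let $\ell$ be affine. If $v\le\ell$ on the relative boundary $\partial D$, then
$v\le\ell$ on $D$.
\end{lemma}

\begin{proof}
We may assume that $\ell=0$ and $D\subset\{x''=0\}$, where
$x=(x',x'')\in\R^k\times\R^{N-k}$. Suppose that $\max_Dv>0$. For small $\eta>0$, the
maximum of $v+\eta|x'|^2$ over $D$ is not attained on $\partial D$. Choose $\delta>0$
with $Q=D\times\{|x''|\le\delta\}\subset\Om$, and let $x_M$ maximize
$v+\eta|x'|^2-M|x''|^2$ over $Q$. By upper semicontinuity, every limit point of $x_M$ as
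$M\to\infty$ lies in $D$ and maximizes $v+\eta|x'|^2$ over $D$. So $x_M$ is interior to
$Q$ for large $M$. This is impossible, since $\psi=M|x''|^2-\eta|x'|^2$ has
$\lambda_k(D^2\psi)=-2\eta<0$.
\end{proof}

\section{The geometry of iterated envelopes}\label{sec.env}

The recursion \eqref{tau} is monotone and $\tau_0\le\tau_1$, so the sequence $\tau_n$
is nondecreasing. Its limit provides the only barrier that we need.

\begin{proposition}\label{prop}
The function $\tau$ is bounded, and $w=-|x|^2-\tau$ is the largest subsolution that
lies below $-|x|^2$ in $\Om$.
\end{proposition}

\begin{proof}
If $D$ is a disc with center $x$ and radius $r$, then on $\partial D$ the function
$|y|^2$ agrees with the affine function
\[
q(y)=r^2+2\langle x,y\rangle-|x|^2,\qquad\text{and}\qquad q(x)=r^2+|x|^2 .
\]

Let $v\le-|x|^2$ be a subsolution. We show by induction that $\tau_n\le-|x|^2-v$, the
case $n=0$ being the hypothesis. If this holds for $n$ and $(D,\ell)$ is admissible at
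$x$, then $v\le-q-\ell$ on $\partial D$. Lemma~\ref{lem.max} gives
$r^2+\ell(x)\le-|x|^2-v(x)$, which is the claim for $n+1$. Hence $v\le w$. Taking $v$
constant shows that $\tau$ is bounded.

It remains to show that $w$ is a subsolution. If $\tau_n$ is lower semicontinuous, then
$\{\tau_n>\ell\}$ is open, so an admissible pair stays admissible when its disc is
translated slightly. Hence $\tau_{n+1}$ is lower semicontinuous. By induction all the
$\tau_n$ are, and so is $\tau$. Moreover, for a disc $D\subset\Om$ with center $x$ and
radius $r$,
\begin{equation}\label{fixed}
\ell<\tau\ \text{ on }\partial D\quad\Longrightarrow\quad\tau(x)\ge r^2+\ell(x),
\end{equation}
because the increasing open sets $\{\tau_n>\ell\}$ cover the compact set $\partial D$.

Suppose now that $w-\psi$ has a local maximum $0$ at $x$ and that
$\lambda_k(D^2\psi(x))<0$. Let $p$ be the first-order Taylor polynomial of $\psi$ at $x$.
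Take a small disc $D$ centered at $x$, parallel to a subspace on which $D^2\psi(x)$ is
negative definite. Then $w\le\psi<p-\eps$ on $\partial D$ for some $\eps>0$, that is,
$\eps-p-q<\tau$ on $\partial D$. By \eqref{fixed},
\[
\tau(x)\ge r^2+\eps-p(x)-q(x)=\eps-w(x)-|x|^2=\eps+\tau(x),
\]
a contradiction.
\end{proof}

\section{Existence of continuous solutions}\label{sec.exist}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
If $u\in C(\ol\Om)$ solves $(\lambda_k,-|x|^2)$, then \eqref{below} and
Proposition~\ref{prop} give $0\le\tau\le-|x|^2-u$. The right side tends to $0$ at
$\partial\Om$, so \eqref{Ginf} holds.

Conversely, assume \eqref{Ginf}, and let $g$ first be a polynomial. Choose $M>0$ so that
both functions $\pm g+M|x|^2$ have nonnegative Hessian in $\Om$. Then
\[
\pm g-M\tau=(\pm g+M|x|^2)+Mw
\]
are subsolutions for $\lambda_k$, and hence also for $\lambda_{N-k+1}\ge\lambda_k$. So
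$g-M\tau$ is a subsolution and $g+M\tau$ is a supersolution for $\lambda_k$. Both tend to
$g$ at the boundary, and Perron's method gives a continuous solution.

Any $g\in C(\partial\Om)$ is a uniform limit of polynomials $g_n$. By comparison, the
corresponding solutions satisfy $\max_{\ol\Om}|u_n-u_m|\le\max_{\partial\Om}|g_n-g_m|$.
By stability, their uniform limit solves $(\lambda_k,g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.G}]
Since $0\le\tau_1\le\tau$, the necessity of (G) follows from Theorem~\ref{thm.main} and
Lemma~\ref{lem.G}.

Let $\Om$ be convex and satisfy (G). We check \eqref{Ginf} at a boundary point, which we
may translate to the origin. Take a linear function $\ell$ that is positive in $\Om$, and
put $F=\ol\Om\cap\{\ell=0\}$. The convex set $F\subset\partial\Om$ contains no disc $D$.
Otherwise, for $a\in\Om$, the discs $(1-\eps)D+\eps a\subset\Om$ with $\eps\to0$ would
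contradict Lemma~\ref{lem.G}. So the orthogonal projection $P$ onto the span of $F$ has
rank less than $k$. Since $|x|^2-|Px|^2$ vanishes on $F$, compactness gives, for each
$\eps>0$, a constant $M$ such that
\[
v:=-|Px|^2-M\ell-\eps\le-|x|^2\qquad\text{on }\ol\Om .
\]
As $\lambda_k(D^2v)=0$, Proposition~\ref{prop} yields $\tau\le-|x|^2-v\le M\ell+\eps$.
Hence $\tau(x)\to0$ as $x\to0$.

Finally, let $j\in\{1,N\}$, so that $k=1$ and discs are segments. We show that (G) forces
$\Om$ to be convex. Fix $a\in\Om$. The set $A=\{x\in\Om:[a,x]\subset\Om\}$ is open and
nonempty. If $x_n\in A$ converged to some $x\in\Om\setminus A$, the open segment $(a,x)$
would contain a point $y\in\partial\Om$. The segments $[a,x_n]$ would then contain discs
of a fixed radius with centers tending to $y$, contrary to Lemma~\ref{lem.G}. So $A$ is
also closed in $\Om$, and $A=\Om$ by connectedness.
\end{proof}

\begin{remark}
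By \eqref{tau},
$\tau_{n+1}(x)\le\tau_1(x)+\sup\{\tau_n(y):y\in\Om,\ |y-x|^2\le\tau_1(x)\}$. Thus (G)
implies that every $\tau_n$ tends to $0$ at the boundary. What it lacks is uniformity
in $n$.
\end{remark}

\section{Geometric conditions on $\partial\Om$: {\rm(G)} is not sufficient}
\label{sec.example}

We now prove Theorem~\ref{thm.counter}. Since $1<j<N$, we have $2\le k\le N-1$. The idea
is to use a boundary whose profile has an inflection point, with the convex side much
flatter than the concave side. Tangent lines to the concave side then run a long way
before they meet the convex side. Along them we can carry a negative upper bound for the
solution all the way to the inflection point.

\subsection{The domain}
Write
\[
x=(z,s,t,b)\in\R\times\R\times\R^{k-1}\times\R^{N-k-1},
\]
where $b$ is absent if $N=3$. Define the smooth functions
\[
\alpha(z)=\begin{cases}e^{-1/z^2},&z>0,\\0,&z\le0,\end{cases}
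\qquad
\beta(z)=\begin{cases}0,&z\ge0,\\e^{1/z},&z<0,\end{cases}
\]
and
\[
h(z,t,b)=\alpha(z)-(2-|t|^2)\,\beta(z)+|b|^2 .
\]
We have $\alpha''=z^{-6}(4-6z^2)\alpha$ for $z>0$ and $\beta''=z^{-4}(1+2z)\beta$ for
$z<0$. So $\alpha$ is strictly convex on $[0,\frac12]$ and $\beta$ is strictly convex on
$[-\frac12,0]$.

Near the origin our domain will be $\{s>h\}$. To close it up smoothly, take
$\gamma\in C^\infty(\R)$ with $\gamma=0$ on $(-\infty,\frac1{16}]$ and $\gamma''>0$ on
$(\frac1{16},\infty)$, and let $\chi(x)=\gamma(|x|^2)$. Then $\chi$ is convex and vanishes
on $\ol B_{1/4}$. Outside that ball it is positive and has positive definite Hessian. Put
\[
\rho=h-s+M\chi .
\]
Here $M>0$ is so large that $\rho>0$ on $\partial B_{1/2}$. By Sard's theorem we may also
take $M$ to be a regular value of $(s-h)/\chi$ on $\{|x|>\frac14\}$. Since
$\partial_s\rho=-1$ on $\ol B_{1/4}$, we then have $\nabla\rho\ne0$ on $\{\rho=0\}$.

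Thus $\{x\in B_{1/2}:\rho<0\}$ has $C^\infty$ boundary. Let $\Om$ be its component with
$0\in\partial\Om$. For some $\delta\in(0,\frac18)$,
\begin{equation}\label{local}
\Om\cap B_{2\delta}=\{s>h\}\cap B_{2\delta}.
\end{equation}

\subsection{The domain satisfies (G)}
Suppose that it does not. A subsequence of the discs in Lemma~\ref{lem.G} converges to a
disc $D\subset\ol\Om$ centered at some $y\in\partial\Om$. Then $\rho\le0=\rho(y)$ on $D$.
Choose a nonzero vector $e=(e_z,e_s,e_t,e_b)$ parallel to $D$ as follows, and consider a
short segment $I=[y,y+\eps e]\subset D$.
\begin{itemize}
\item If the $z$-coordinate of $y$ is nonnegative, take $e_t=0$ and $e_z\ge0$. This is
possible because $t$ has only $k-1$ components. On $I$,
\[
\rho=\alpha(z)+|b|^2+M\chi-s .
\]
\item If it is negative, take $e_z=0$. This is possible because $k\ge2$. On $I$ the value
$\beta(z)$ is a constant $c>0$, and
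\[
\rho=c|t|^2+|b|^2+M\chi-s-2c .
\]
\end{itemize}
In both cases $\rho|_I$ is a sum of convex functions. Its derivative at $y$ is zero, since
$y$ is an interior maximum point of $\rho|_D$. Hence $\rho\ge0$ on $I$. So $\rho=0$ on
$I$, and each summand is affine on $I$. Strict convexity now gives $e_z=0$, $e_t=0$,
$e_b=0$ and $I\subset\ol B_{1/4}$. Then $\chi=0$ on $I$, so $s$ is constant on $I$ as
well. Thus $e=0$, a contradiction.

\subsection{There is no continuous solution}
Suppose that $u\in C(\ol\Om)$ solves $(\lambda_k,-|x|^2)$. Then $u(0)=0$, and
$u\le-|x|^2$ by \eqref{below}. In what follows $n$ is large.

The tangent line to the graph of $-\beta$ at $z=-1/n$ is the graph of
\[
\ell_n(z)=e^{-n}(n^2z+n-1).
\]
Since $-\beta$ is strictly concave, $\ell_n$ and $\ell_{n+1}$ agree at a point
$z_n\in(-\frac1n,-\frac1{n+1})$. Define
\begin{align*}
D_n&=\big\{(z,\ell_n(z),t,0):\ z_{n-1}\le z\le n^{-1/2},\ |t|\le\delta\big\},\\
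E_n&=\big\{(z_n,\ell_n(z_n),t,0):\ |t|\le\delta\big\}.
\end{align*}
The set $D_n$ is compact, convex and $k$-dimensional, and it contains $E_n$. Its relative
boundary consists of $E_{n-1}$, the face $z=n^{-1/2}$, and the part where $|t|=\delta$.
(For $N=3$ it is a rectangle.)

We claim that $D_n\subset\Om$. For large $n$ we have $D_n\subset B_{2\delta}$, so by
\eqref{local} it is enough to check that $\ell_n(z)>h(z,t,0)$ on $D_n$. For $z<0$,
concavity gives
\[
\ell_n(z)\ge-\beta(z)>-(2-|t|^2)\beta(z)=h(z,t,0).
\]
For $0\le z\le n^{-1/2}$,
\[
\ell_n(z)\ge(n-1)e^{-n}>e^{-n}\ge\alpha(z)=h(z,t,0).
\]

Let $m_n=\min_{E_n}(-u)$. Then $m_n\ge z_n^2>0$. Also, since $u$ is continuous at the
origin,
\begin{equation}\label{mn}
m_n\le-u(z_n,\ell_n(z_n),0,0)\to0 .
\end{equation}
In particular $m_{n-1}\le\delta^2$ for large $n$. We then have
\begin{equation}\label{step}
u\le-m_{n-1}\,\frac{n^{-1/2}-z}{n^{-1/2}-z_{n-1}}\qquad\text{on }\partial D_n .
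\end{equation}
Indeed, $u\le-m_{n-1}$ on $E_{n-1}$, $u\le0$ on the face $z=n^{-1/2}$, and
$u\le-\delta^2\le-m_{n-1}$ where $|t|=\delta$. By Lemma~\ref{lem.max}, inequality
\eqref{step} holds on all of $D_n$. Evaluating it on $E_n$, we obtain
\[
m_n\ge(1-\theta_n)\,m_{n-1},\qquad
0<\theta_n=\frac{z_n-z_{n-1}}{n^{-1/2}-z_{n-1}}\le\frac{2\sqrt n}{n^2-1}.
\]
Since $\sum\theta_n<\infty$, for a large fixed $n_0$ and all $n>n_0$ we get
\[
m_n\ge m_{n_0}\prod_{i>n_0}(1-\theta_i)>0 .
\]
This contradicts \eqref{mn}. So $(\lambda_k,-|x|^2)$ has no continuous solution and,
changing signs, neither has $(\lambda_{N-k+1},|x|^2)$. Theorem~\ref{thm.counter} is
proved. \qed

\end{document}
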